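\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathscr{B}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{\bf Averaged Riesz products and partly normal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\B,\B'$ be sets of integer bases, each base of $\B$ being multiplicatively independent of each base of $\B'$. Pramanik and Zhang proved that the numbers which are normal in all bases of $\B$ and in no base of $\B'$ carry a Rajchman measure, which may also be required to obey a Frostman condition of any order less than one. We give a short proof of this theorem. Our measure is an average of Riesz products, and the independence of two bases $b,s$ is used only through the equidistribution of the multiples of $\log b/\log s$, with no rate. The same proof gives the optimal Fourier decay for every pair $(\B,\B')$. In particular, the rate $1/\log\log|n|$ is always attained.

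\medskip
\noindent 2020 {\it Mathematics Subject Classification.} 11K16, 42A55, 42A63, 28A78.

\noindent {\it Key words and phrases.} Normal numbers, Riesz products, Rajchman measures, sets of multiplicity.
\end{abstract}

\section{Introduction}

A \emph{base} is an integer $b\ge2$. A real number is \emph{$b$-normal} if, for each $k$, all words of length $k$ appear in its base $b$ expansion with asymptotic frequency $b^{-k}$. Given two sets of bases $\B$ and $\B'$, write
\[
\NN(\B,\B'):=\bigl\{x\in[0,1): x \text{ is normal in every base of $\B$ and in no base of $\B'$}\bigr\}.
\]
By Borel's theorem, this set is Lebesgue-null unless $\B'$ is empty. Our subject is the singular measures that it carries, that is, those for which it has full measure. We identify $[0,1)$ with $\T=\mathbb R/\mathbb Z$ and put
\[
e(x):=e^{-2\pi i x},\qquad \widehat\mu(n):=\int_{\T}e(nx)\,d\mu(x),\qquad \mathbb N:=\{1,2,\ldots\}.
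\]

\subsection{The Kahane--Salem problem for several bases}

A measure $\mu$ is \emph{Rajchman} if $\widehat\mu(n)\to0$ as $|n|\to\infty$. Kahane and Salem \cite{KS} asked whether Borel's theorem persists for all such measures. Lyons \cite{Lyons} showed that it does not, by constructing one that is carried by the numbers which are not $2$-normal.

With several bases there is an arithmetic obstruction. Write $b\sim s$ if $\log b/\log s$ is rational. Schmidt \cite{Schmidt60} proved that $b$-normality and $s$-normality are then equivalent. Hence $\NN(\B,\B')$ is empty unless the pair $(\B,\B')$ is \emph{compatible}, meaning that $b\not\sim b'$ for all $b\in\B$ and $b'\in\B'$. Pramanik and Zhang showed that nothing else stands in the way.

\begin{theorem}[{\cite[Theorem 1.2]{PZ}}]\label{thm-1}
If $(\B,\B')$ is compatible, then $\NN(\B,\B')$ carries a Rajchman probability measure. In particular, so does the set of numbers that are normal in no base.
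\end{theorem}

\subsection{A consequence for trigonometric series}

A set $E\subseteq\T$ is a \emph{set of multiplicity} if some non-zero trigonometric series converges to zero at all points outside $E$. Every Borel set that carries a Rajchman probability measure has this property; see \cite{KL}. As noted in \cite{PZ}, Theorem \ref{thm-1} therefore has the following consequence.

\begin{corollary}
The set $\NN(\B,\B')$ is a set of multiplicity exactly when $(\B,\B')$ is compatible.
\end{corollary}

\subsection{Maximal normality with the best possible decay}

Numbers that are normal in one base but not in another were first found by Cassels \cite{Cassels} and Schmidt \cite{Schmidt60}. For every compatible pair, Schmidt \cite{Schmidt62} proved that $\NN(\B,\B')$ is uncountable, and Pollington \cite{Pollington} that it has Hausdorff dimension one. Brown, Moran and Pearce \cite{BMP1,BMP2,BMP3} reached these conclusions by means of Riesz products. The second main result of Pramanik and Zhang \cite[Theorem 1.4]{PZ} says that a single measure can be Rajchman and witness a dimension as close to one as desired. We prove it in the following sharper form, which contains Theorem \ref{thm-1}.

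\begin{theorem}\label{thm-2}
Let $\B'$ be a non-empty set of bases, and let $\B$ consist of all bases $b$ such that $b\not\sim b'$ for every $b'\in\B'$. Let $0<\eta<1$, and let $\psi:\mathbb N\to(0,\infty)$ be non-increasing, with
\begin{equation}\label{div}
\sum_{m=0}^\infty\psi\bigl(2^{2^m}\bigr)=\infty .
\end{equation}
Then there is a Borel probability measure $\mu$ on $[0,1)$ such that
\begin{enumerate}[(a)]
\item $\mu$-almost every point belongs to $\NN(\B,\B')$;
\item $\mu(J)\le5|J|^{1-\eta}$ for every interval $J$;
\item $|\widehat\mu(n)|\le\psi(|n|)$ for every integer $n\neq0$.
\end{enumerate}
If instead the series in \eqref{div} converges, no probability measure satisfies both (a) and (c).
\end{theorem}

\noindent{\em Remarks:}
\begin{enumerate}[1.]
\item The function $\psi(n)=1/\log\log(n+2)$ obeys \eqref{div} and makes $\mu$ Rajchman. All three parts of \cite[Theorem 1.4]{PZ} follow: let the classes $\mathscr M(\B')\subseteq\mathscr M^*(\B')$ of that theorem consist of the probability measures carried, respectively, by $\NN(\B,\B')$ and by the numbers normal in no base of $\B'$.
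\item For numbers normal in no base, the rate obtained in \cite{PZ} is $1/\log\log\log|n|$. For numbers normal in exactly the odd bases, \cite{PZodd} gives $(\log\log|n|)^{-1+\kappa}$ for all $\kappa>0$. The optimal rate for a general pair is left as an open problem in \cite[Section 1.1]{PZ}, and Theorem \ref{thm-2} determines it among monotone majorants.
\item Condition \eqref{div} is equivalent to $\sum_{n\geq 2}\psi(n)/(n\log n)=\infty$. This threshold goes back to Lyons' work on a single base \cite{Lyons}. The last sentence of the theorem is a known consequence of \cite{DEL}, included to show sharpness.
\end{enumerate}

\subsection{Outline of the proof and plan of the article}

A Riesz product whose frequencies include the block $\{s^j:2^m<j\le 2^{m+1}\}$ makes the base $s$ Weyl sums large at time about $2^m$. Infinitely many such blocks destroy $s$-normality, but each one also creates large Fourier coefficients. We therefore choose the position $m$ of each block at random from a long range, and average. A Fourier coefficient is then at most the probability that one particular position is chosen.

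It remains to preserve normality in a base $b\not\sim s$. A block affects the base $b$ Weyl sums at only boundedly many dyadic scales of time. For this reason a qualitative estimate is enough to show that its contribution to the series of Davenport, Erd\H{o}s and LeVeque tends to zero as $m\to\infty$. We place the $k$th range so far out that this contribution is at most $2^{-k}$.

Sections \ref{sec-block} and \ref{sec-construction} construct the measure. Section \ref{sec-properties} lists its four properties and deduces the theorems. The properties are verified in Sections \ref{sec-nonnormal}--\ref{sec-normal}, and the one arithmetic lemma is proved in Section \ref{sec-arith}. Apart from basic measure theory and Fourier series, we use only three classical facts, all found in \cite[Chapter 1]{KN}.
\begin{enumerate}
\item[(F1)] (Wall, Weyl) A number $x$ is $b$-normal if and only if, for every $h\in\mathbb N$,
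\[
W_N(x;b,h):=\frac1N\sum_{u=1}^Ne(hb^ux)\longrightarrow0\quad\text{as }N\to\infty .
\]
\item[(F2)] Every $b$-normal number is $b^2$-normal.
\item[(F3)] If $\alpha$ is irrational, then $(u\alpha)_{u\ge1}$ is uniformly distributed modulo one.
\end{enumerate}

\section{The building blocks}\label{sec-block}

\subsection{Riesz products}

Call $\Lambda=\{\lambda_1<\lambda_2<\cdots\}\subseteq\mathbb N$ \emph{lacunary} if $\lambda_1\ge4$ and $\lambda_{i+1}\ge4\lambda_i$ for all $i$. A \emph{representation} of an integer $n$ in $\Lambda$ is an expression of $n$ as a finite sum of distinct elements of $\Lambda$, each taken with a sign. Since $\lambda_1+\cdots+\lambda_{i-1}<\lambda_i/3$, an integer has at most one representation. For the same reason, if $n>0$, then the largest element $\lambda$ used has a plus sign, and
\begin{equation}\label{top}
\tfrac23\lambda<n<\tfrac43\lambda .
\end{equation}

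Fix $\eta\in(0,1)$. On expanding the products $\prod_{i\le q}(1+\eta\cos2\pi\lambda_ix)$, we see that they are probability densities and that each Fourier coefficient is eventually constant in $q$. They therefore converge weak$^*$ to a probability measure $\nu_\Lambda$, the \emph{Riesz product} of $\Lambda$, and
\begin{equation}\label{riesz}
\widehat\nu_\Lambda(n)=
\begin{cases}
(\eta/2)^r&\text{if $n$ has a representation in $\Lambda$ with $r\geq 0$ terms},\\
0&\text{if $n$ has no representation in $\Lambda$}.
\end{cases}
\end{equation}

\subsection{Blocks and their cost}

For integers $s\ge4$ and $m\ge1$, define a \emph{block} of $2^m$ frequencies and a window around it by
\[
\Lambda(s,m):=\bigl\{s^j:2^m<j\le2^{m+1}\bigr\},\qquad I(s,m):=\bigl[s^{2^m},\,s^{2^{m+2}}\bigr].
\]
Formula \eqref{riesz} leads us to count signed digits, up to a bounded error. For $L\ge0$ and $n\in\mathbb N$, let $w_{s,L}(n)$ be the least $r\ge1$ such that
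\[
\bigl|n-(s^{j_1}\pm s^{j_2}\pm\cdots\pm s^{j_r})\bigr|\le L
\]
for some integers $j_1>\cdots>j_r\ge0$ and some signs. If there is no such $r$, put $w_{s,L}(n)=\infty$, with the convention $2^{-\infty}=0$. Given a base $b$ and $h\in\mathbb N$, we write
\begin{equation}\label{xi}
\xi_{uv}:=h(b^u-b^v)\quad\text{for }1\le v<u,\qquad\text{so that}\quad 2^{u-1}\le\xi_{uv}\le(hb)^u .
\end{equation}
The \emph{cost} of the block $\Lambda(s,m)$ is the finite sum
\[
D_m(s,L;b,h):=\sum_{\substack{1\le v<u\\ \xi_{uv}\in I(s,m)}}u^{-2}\,2^{-w_{s,L}(\xi_{uv})}.
\]

\begin{lemma}\label{lem-cost}
Fix $s\geq 4$, $L\geq 0$, $h\in\mathbb N$ and a base $b\not\sim s$. Then $D_m(s,L;b,h)\to0$ as $m\to\infty$.
\end{lemma}

\noindent The proof, which does not depend on the intervening sections, is in Section \ref{sec-arith}.

\subsection{Comparison with earlier constructions}

\begin{itemize}
\item The closest predecessor in method is the work of Brown, Moran and Pearce \cite{BMP1,BMP2,BMP3}, summarized in \cite{MP}. To them is due the use of Riesz products over powers of the unwanted bases, together with the criterion of \cite{DEL}, to put measures on $\NN(\B,\B')$. A single product $\nu_\Lambda$ is never Rajchman, because $\widehat\nu_\Lambda=\eta/2$ on $\Lambda$.
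\item The idea of biasing a long block only with small probability is due to Lyons \cite{Lyons}, and it also drives \cite{PZodd,PZ}. Averaging measures whose large coefficients lie in different ranges appears in Kechris and Louveau's proof of the Debs--Saint Raymond theorem \cite{KL}.
\item The skewed measures of \cite{PZ} are built by subdividing intervals. Grids in different bases do not nest, so the Fourier coefficients factor only approximately, and Sections 8--10 of that paper estimate them. Normality occupies its Sections 12--22, and uses quantitative forms of Schmidt's lemmas on residues of powers, with cases according to the prime factors of the bases. Here these two parts are replaced by Section \ref{sec-fourier} and by Sections \ref{sec-normal}--\ref{sec-arith}. We do not address the auxiliary results of \cite{PZ} about skewed measures themselves.
\item Lemma \ref{lem-cost} is a weak, averaged relative of the theorems of Senge and Straus \cite{SS} and of Stewart \cite{Stewart} on digits in two bases, whose Diophantine tools it does not need. Reading the leading digits of $b^u$ from an irrational rotation is classical; see for instance \cite{Lagarias}. Independence also enters through this rotation in Hochman's proof of Host's theorem \cite{Hochman}.
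\end{itemize}

\section{Construction of an averaged Riesz product}\label{sec-construction}

Let $\B',\B,\eta,\psi$ be as in Theorem \ref{thm-2}, and assume \eqref{div}. Fix a sequence $s_1,s_2,\ldots$ in the set $\{c^2:c\in\B'\}$ that takes each value infinitely often. Then $s_k\ge4$, and $b\not\sim s_k$ for all $b\in\B$.

\subsection{Choosing the ranges and the weights}

We define finite sets $M_1,M_2,\ldots\subseteq\mathbb N$ by induction. The elements of the blocks $\Lambda(s_k,m)$, $m\in M_k$, will be called the frequencies of \emph{stage} $k$. Let $L_k$ be the sum of all frequencies of the stages before $k$, so that $L_1=0$. By Lemma \ref{lem-cost}, we can choose an integer $a_k\ge k$ so large that $s_k^{2^{a_k}}\ge L_k$ and
\begin{equation}\label{cheap}
D_m(s_k,L_k;b,h)\le2^{-k}\qquad\text{whenever } m\ge a_k,\ \ b\in\B,\ \ b\le k,\ \ 1\le h\le k .
\end{equation}
The series $\sum_m\psi\bigl(s_k^{2^{m+2}}\bigr)$ diverges: if $s_k\le2^{2^t}$ with $t\in\mathbb N$, its $m$th term is at least the term of index $m+2+t$ in \eqref{div}. So there is a finite set $M_k$ of integers $m\ge a_k$ over which its terms add up to at least one. Dividing these terms by their sum, we obtain weights $p_{k,m}$ with
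\begin{equation}\label{weights}
\sum_{m\in M_k}p_{k,m}=1,\qquad 0<p_{k,m}\le\psi\bigl(s_k^{2^{m+2}}\bigr).
\end{equation}
This completes stage $k$. Its frequencies are distinct powers of $s_k$, all at least $4L_k$. Consequently the blocks of all the stages are pairwise disjoint, and their union $\Lambda^*$ is lacunary.

\subsection{The measure}

Let $\omega=(m_1,m_2,\ldots)\in\prod_kM_k$ have independent coordinates, with $\mathbb P(m_k=m)=p_{k,m}$. We keep one block from each stage, form the Riesz product, and take the expectation:
\begin{equation}\label{mu}
\Lambda_\omega:=\bigcup_{k\ge1}\Lambda(s_k,m_k)\subseteq\Lambda^*,\qquad
\nu_\omega:=\nu_{\Lambda_\omega},\qquad
\mu(E):=\mathbb E\,\nu_\omega(E).
\end{equation}
Each Fourier coefficient of $\nu_\omega$ depends on finitely many coordinates of $\omega$. Thus $\omega\mapsto\nu_\omega$ is weak$^*$ continuous, and \eqref{mu} defines a Borel probability measure $\mu$.

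\section{Properties of the measure and proofs of the theorems}\label{sec-properties}

\subsection{Four properties}

In the following statements, $\mu$ is the measure \eqref{mu}.

\begin{proposition}\label{prop-nonnormal}
For each $c\in\B'$, $\mu$-almost no point is $c$-normal.
\end{proposition}

\begin{proposition}\label{prop-ball}
Every interval $J$ satisfies $\mu(J)\le5|J|^{1-\eta}$.
\end{proposition}

\begin{proposition}\label{prop-decay}
Every integer $n\ne0$ satisfies $|\widehat\mu(n)|\le\psi(|n|)$.
\end{proposition}

\begin{proposition}\label{prop-normal}
For each $b\in\B$, $\mu$-almost every point is $b$-normal.
\end{proposition}

\subsection{Proofs of Theorems \ref{thm-1} and \ref{thm-2}, assuming the propositions}

Since there are countably many bases, the four propositions give parts (a)--(c) of Theorem \ref{thm-2}. Its last sentence is checked in Section \ref{sec-sharp}.

In Theorem \ref{thm-1}, Lebesgue measure serves when $\B'=\emptyset$. Otherwise, enlarging $\B$ to the set in Theorem \ref{thm-2} only shrinks $\NN(\B,\B')$, and we apply that theorem with $\eta=1/2$ and $\psi(n)=1/\log\log(n+2)$. \qed

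\section{Non-normality: Proof of Proposition \ref{prop-nonnormal}}\label{sec-nonnormal}

It suffices to prove the statement for each $\nu_\omega$. By \eqref{riesz}, distinct $\lambda,\lambda'\in\Lambda_\omega$ satisfy $\widehat\nu_\omega(\pm\lambda)=\eta/2$ and $\widehat\nu_\omega(\lambda-\lambda')=\eta^2/4$. Hence the functions $e(\lambda x)-\eta/2$, $\lambda\in\Lambda_\omega$, are orthogonal in $L^2(\nu_\omega)$ and have norm at most one. The block averages
\[
A_k(x):=2^{-m_k}\sum_{\lambda\in\Lambda(s_k,m_k)}e(\lambda x)
=2W_{2^{m_k+1}}(x;s_k,1)-W_{2^{m_k}}(x;s_k,1)
\]
therefore obey $\int|A_k-\eta/2|^2\,d\nu_\omega\le2^{-m_k}\le2^{-k}$. Summing over $k$, we find that $A_k(x)\to\eta/2$ for $\nu_\omega$-almost every $x$. But if $x$ is $c$-normal, then (F2) and (F1) show that $A_k(x)\to0$ along the infinitely many $k$ with $s_k=c^2$. \qed

\section{The ball condition: Proof of Proposition \ref{prop-ball}}\label{sec-ball}

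Again it suffices to treat each $\nu_\omega$. We may assume that $0<|J|\le1$. Let $x_0$ be the centre of $J$, and put $N=\lfloor1/|J|\rfloor$. The Fej\'er kernel
\[
F_N(t)=\sum_{|n|<N}\Bigl(1-\frac{|n|}N\Bigr)e(nt)=\frac{\sin^2\pi Nt}{N\sin^2\pi t}
\]
is non-negative, and is at least $4N/\pi^2$ for $|t|\le1/(2N)$. Let $q$ be the number of elements of $\Lambda_\omega$ that do not exceed $2N$, so that $e^q\le4^q\le2N$. By \eqref{top}, only these $q$ elements can occur in the representation of an integer $n$ with $|n|<N$. So \eqref{riesz} gives
\[
\frac{4N}{\pi^2}\,\nu_\omega(J)\le\int F_N(x-x_0)\,d\nu_\omega(x)\le\sum_{|n|<N}\widehat\nu_\omega(n)\le(1+\eta)^q\le(2N)^\eta .
\]
As $2N\ge1/|J|$, it follows that $\nu_\omega(J)\le\frac{\pi^2}2(2N)^{\eta-1}\le5|J|^{1-\eta}$. \qed

\section{Fourier coefficients: Proof of Proposition \ref{prop-decay}}\label{sec-fourier}

One estimate serves for both decay and normality.

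\begin{lemma}\label{lem-coeff}
If $n\in\mathbb N$ and $\widehat\mu(n)\ne0$, then there are $k\ge1$ and $m\in M_k$ such that
\[
n\in I(s_k,m)\qquad\text{and}\qquad|\widehat\mu(n)|\le p_{k,m}\,2^{-w_{s_k,L_k}(n)} .
\]
\end{lemma}

\begin{proof}
Since $\widehat\mu(n)=\mathbb E\,\widehat\nu_\omega(n)$, the integer $n$ has a representation in some $\Lambda_\omega$, and hence in $\Lambda^*$. Suppose that it has $r$ terms, the largest of which lies in $\Lambda(s_k,m)$ with $m\in M_k$. Then $n\in I(s_k,m)$ by \eqref{top}. Representations in $\Lambda^*$ are unique, so \eqref{riesz} shows that $0\le\widehat\nu_\omega(n)\le2^{-r}$ for all $\omega$, and that $\widehat\nu_\omega(n)=0$ unless $m_k=m$. Thus $|\widehat\mu(n)|\le p_{k,m}2^{-r}$.

The terms from stage $k$ are distinct powers of $s_k$ with signs, the largest having a plus sign. The other terms come from earlier stages, so their sum has modulus at most $L_k$. Hence $w_{s_k,L_k}(n)\le r$.
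\end{proof}

For $n,k,m$ as in the lemma, \eqref{weights} and the monotonicity of $\psi$ give
\[
|\widehat\mu(-n)|=|\widehat\mu(n)|\le p_{k,m}\le\psi\bigl(s_k^{2^{m+2}}\bigr)\le\psi(n).
\]
This proves Proposition \ref{prop-decay}. \qed

\section{Normality}\label{sec-normal}

\subsection{The criterion of Davenport, Erd\H{o}s and LeVeque}

We need the following form of the main result of \cite{DEL}, and include the standard proof.

\begin{lemma}\label{lem-DEL}
Let $\nu$ be a probability measure on $\T$ and let $b$ be a base. If, in the notation \eqref{xi},
\[
S(\nu;b,h):=\sum_{1\le v<u}u^{-2}\,|\widehat\nu(\xi_{uv})|<\infty\qquad\text{for every }h\in\mathbb N,
\]
then $\nu$-almost every point is $b$-normal.
\end{lemma}

\begin{proof}
Fix $h$ and write $W_N=W_N(x;b,h)$. Expanding the square and using $\sum_{N\ge u}N^{-3}\le2u^{-2}$, we get
\[
\int\sum_{N\ge1}\frac{|W_N|^2}N\,d\nu\le\sum_{N\ge1}\frac1{N^2}+4S(\nu;b,h)<\infty .
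\]
So $\sum_N|W_N|^2/N$ converges for almost every $x$. Fix such an $x$ and $\delta\in(0,1)$. For $N'\ge N$ we have $|W_{N'}-W_N|\le2(N'-N)/N$. If $|W_N|\ge\delta$, it follows that $|W_{N'}|\ge\delta/2$ for $N\le N'\le(1+\delta/4)N$, and these indices contribute at least $\delta^3/32$ to the series. As the tails of the series tend to zero, this happens for only finitely many $N$. Thus $W_N\to0$, and (F1) applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop-normal}}

Let $b\in\B$ and $h\in\mathbb N$. Applying Lemma \ref{lem-coeff} to each non-zero term of $S(\mu;b,h)$, we obtain
\[
S(\mu;b,h)\le\sum_{k=1}^\infty\ \sum_{m\in M_k}p_{k,m}\,D_m(s_k,L_k;b,h).
\]
Each inner sum is finite. By \eqref{cheap} and \eqref{weights}, it is at most $2^{-k}$ once $k\ge\max(b,h)$. Hence $S(\mu;b,h)<\infty$, and Lemma \ref{lem-DEL} completes the proof. \qed

\subsection{Sharpness of the decay}\label{sec-sharp}

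Suppose that the series in \eqref{div} converges, and that a probability measure $\nu$ satisfies (c). Since $\xi_{uv}\ge2^{u-1}$, we have for all $b$ and $h$
\[
S(\nu;b,h)\le\sum_{t\ge1}\frac{\psi(2^t)}t\le\sum_{m\ge0}\psi\bigl(2^{2^m}\bigr)<\infty .
\]
By Lemma \ref{lem-DEL}, $\nu$-almost every point is normal in every base, so (a) fails. \qed

\section{The number-theoretic step: Proof of Lemma \ref{lem-cost}}\label{sec-arith}

Put $N=2^{m+2}s$. By \eqref{xi}, the condition $\xi_{uv}\in I(s,m)$ forces $\gamma N\le u\le N$, where $\gamma=\log s/(4s\log(hb))$ does not depend on $m$. Hence, for every $r\in\mathbb N$,
\[
D_m(s,L;b,h)\le\gamma^{-2}\Bigl(2^{-r}+\frac{P_r(N)}{N^2}\Bigr),
\]
where $P_r(N)$ is the number of pairs $1\le v<u\le N$ with $w_{s,L}(\xi_{uv})\le r$. It is therefore enough to show that $P_r(N)=o(N^2)$ for each fixed $r$.

The set $Y=\{0\}\cup\{\pm s^{-j}:j\ge0\}$ is compact and countable. The same is then true of
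\[
K:=\bigl[\tfrac12,2\bigr]\cap\{y_1+\cdots+y_r:y_i\in Y\}\qquad\text{and}\qquad
E:=\{\log_s(y/h)\bmod1:y\in K\}\subseteq\T .
\]
Given $\delta>0$, we can thus cover $E$ by a finite union $U$ of open arcs of total length less than $\delta$. Choose $\rho>0$ such that $U$ contains every point within distance $\rho$ of $E$.

Suppose that $w_{s,L}(\xi_{uv})\le r$. Factoring out the largest power of $s$, we can write $\xi_{uv}+\ell=s^jy$ with $|\ell|\le L$, $j\in\mathbb Z$ and $y\in K$. Equivalently,
\[
u\log_sb=j+\log_s(y/h)-\log_s(1+\theta),\qquad\text{where }\ \theta:=\frac{\ell}{hb^u}-b^{v-u}.
\]
Since $|\theta|\le(L+1)2^{v-u}$, there is an integer $d$, depending only on $s,L,\rho$, such that $|\log_s(1+\theta)|<\rho$ whenever $u-v\ge d$. Every pair counted by $P_r(N)$ therefore satisfies
\[
u-v<d\qquad\text{or}\qquad u\log_sb\bmod1\in U .
\]
At most $dN$ pairs are of the first kind. Because $\log_sb$ is irrational, (F3) shows that at most $\delta N^2$ pairs are of the second kind when $N$ is large. As $\delta$ was arbitrary, $P_r(N)=o(N^2)$. \qed

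\begin{thebibliography}{99}
\small

\bibitem{BMP1} G.~Brown, W.~Moran and C.~E.~M.~Pearce, Riesz products and normal numbers, \emph{J. London Math. Soc.} (2) 32 (1985), 12--18.

\bibitem{BMP2} G.~Brown, W.~Moran and C.~E.~M.~Pearce, A decomposition theorem for numbers in which the summands have prescribed normality properties, \emph{J. Number Theory} 24 (1986), 259--271.

\bibitem{BMP3} G.~Brown, W.~Moran and C.~E.~M.~Pearce, Riesz products, Hausdorff dimension and normal numbers, \emph{Math. Proc. Cambridge Philos. Soc.} 101 (1987), 529--540.

\bibitem{Cassels} J.~W.~S.~Cassels, On a problem of Steinhaus about normal numbers, \emph{Colloq. Math.} 7 (1959), 95--101.

\bibitem{DEL} H.~Davenport, P.~Erd\H{o}s and W.~J.~LeVeque, On Weyl's criterion for uniform distribution, \emph{Michigan Math. J.} 10 (1963), 311--314.

\bibitem{Hochman} M.~Hochman, A short proof of Host's equidistribution theorem, \emph{Israel J. Math.} 251 (2022), 527--539.

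\bibitem{KS} J.-P.~Kahane and R.~Salem, Distribution modulo 1 and sets of uniqueness, \emph{Bull. Amer. Math. Soc.} 70 (1964), 259--261.

\bibitem{KL} A.~S.~Kechris and A.~Louveau, \emph{Descriptive Set Theory and the Structure of Sets of Uniqueness}, London Math. Soc. Lecture Note Ser. 128, Cambridge University Press, 1987.

\bibitem{KN} L.~Kuipers and H.~Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{Lagarias} J.~C.~Lagarias, Ternary expansions of powers of 2, \emph{J. London Math. Soc.} (2) 79 (2009), 562--588.

\bibitem{Lyons} R.~Lyons, The measure of non-normal sets, \emph{Invent. Math.} 83 (1986), 605--616.

\bibitem{MP} W.~Moran and C.~E.~M.~Pearce, Discrepancy results for normal numbers, in \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 16, 1988.

\bibitem{Pollington} A.~D.~Pollington, The Hausdorff dimension of a set of normal numbers, \emph{Pacific J. Math.} 95 (1981), 193--204.

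\bibitem{PZodd} M.~Pramanik and J.~Zhang, On odd-normal numbers, arXiv:2403.01358 (2024).

\bibitem{PZ} M.~Pramanik and J.~Zhang, Measures supported on partly normal numbers, arXiv:2408.03473 (2024).

\bibitem{Schmidt60} W.~M.~Schmidt, On normal numbers, \emph{Pacific J. Math.} 10 (1960), 661--672.

\bibitem{Schmidt62} W.~M.~Schmidt, \"Uber die Normalit\"at von Zahlen zu verschiedenen Basen, \emph{Acta Arith.} 7 (1961/62), 299--309.

\bibitem{SS} H.~G.~Senge and E.~G.~Straus, PV-numbers and sets of multiplicity, \emph{Period. Math. Hungar.} 3 (1973), 93--100.

\bibitem{Stewart} C.~L.~Stewart, On the representation of an integer in two different bases, \emph{J. Reine Angew. Math.} 319 (1980), 63--72.

\end{thebibliography}

\end{document}
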